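\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Inflating with an Axion Chain: A Bound from Non-Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chain inflation with the QCD axion is known to tunnel too slowly, but the
same mechanism with other axions is regarded as viable. We show that it
meets an obstacle that does not depend on the axion mass or decay
constant. When colliding bubble walls thermalize, the vacuum number is a
Kardar--Parisi--Zhang (KPZ) interface in de Sitter space. Assuming KPZ
universality, we obtain the exponent of the power spectrum, previously
known only from fits. We then derive two nonperturbative inequalities
which show that the perturbations remain non-Gaussian however many minima
the potential has. At the observed amplitude they imply
$f_{\rm NL}\lesssim-900$ when expressed in the equilateral template,
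against the measured $-26\pm47$.
\end{abstract}

\maketitle

Guth's original model of inflation \cite{guth} holds the universe in one
false vacuum. It fails because a vacuum that lasts for 60 $e$-folds decays
too slowly for its bubbles to percolate \cite{gw}. Chain inflation
\cite{fs} replaces the single slow transition by many fast ones. Freese,
Liu and Spolyar \cite{fls} proposed that the chain is supplied by the QCD
axion $\phi$, whose potential with a softly broken $Z_N$ symmetry is
\begin{equation}
\label{eq:pot}
V=V_0\left[1-\cos\frac{N\phi}{v}\right]
-\eta\cos\left[\frac{\phi}{v}+\gamma\right].
\end{equation}
The field passes through the minima in turn, and at each step the bubbles
collide and thermalize. They found that a few hundred minima would give
enough $e$-folds, and suggested that other axions would serve as well.

The QCD axion itself was later found to tunnel too slowly \cite{afl}. Other
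axions escape that objection. Feldstein and Tweedie \cite{ft} and Winkler
and Freese \cite{wf} simulated the bubble network and fitted its curvature
power spectrum, the latter finding
\begin{equation}
\label{eq:fit}
\Delta^2\simeq0.06\,(\Gamma/H^4)^{-5/12}.
\end{equation}
Here $\Gamma$ is the nucleation rate per four-volume and $H$ is the Hubble
rate. The observed $\Delta^2=2.1\times10^{-9}$ then requires about
$4\times10^4$ transitions per $e$-fold. The models now considered viable
\cite{flw,bbfs} rest on Eq.~(\ref{eq:fit}). Two questions raised in
Ref.~\cite{ft} have, to our knowledge, remained open: where the power law
comes from, and whether the perturbations are Gaussian. Bispectra are
available for walls that pass through each other \cite{cmw} and for a
single transition \cite{koz}, but not for a chain whose walls thermalize.

In this paper we address both questions. Our main result concerns the
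skewness $S$ generated per $e$-fold. For $\Gamma/H^4\to\infty$ we derive
\begin{equation}
\label{eq:main}
S\ \geq\ \frac{3(1-2\beta)^2}{4(1-\beta^2)}\,\frac{\Delta}{\delta},
\qquad
\frac{\delta}{\Delta}\ \leq\ \frac{3+R}{\sqrt3}.
\end{equation}
Here $\beta\simeq0.186$ is the KPZ growth exponent, $\delta$ is the
fraction by which expansion slows the descent along the chain, and $R$ is
a measure of non-Gaussianity that vanishes for a Gaussian field. The
perturbations therefore cannot become Gaussian. Published simulations give
$\delta/\Delta\approx1.9$, so $S\gtrsim0.16$, while the data allow about
$0.02$. The result is thus negative. It extends the failure of the
mechanism of Ref.~\cite{fls} from the QCD axion to any axion whose
thermalizing bubbles seed the observed perturbations.

{\it Bubble Growth.}
We use the model of Refs.~\cite{ft,wf}. Bubbles of negligible initial size
nucleate at a constant rate $\Gamma$ in a background $a=e^{Ht}$. Their
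walls move at the speed of light and turn into radiation when they meet.
Let $n(x)$ be the number of transitions completed at the spacetime point
$x$. Each nucleation site carries a label one greater than the largest
label in its past, and $n(x)$ is the largest label in the past of $x$
\cite{ft}. By induction, $n(x)$ is the largest number of sites that lie on
one causal curve ending at $x$. This is the polynuclear growth model of
crystal surfaces \cite{png}, placed in de Sitter space.

In flat space the longest such chain between two distant timelike
separated points contains $r$ sites per unit proper time \cite{bg}, with
$r\simeq1.4\,\Gamma^{1/4}$ \cite{wf}. The coarse-grained vacuum number
therefore obeys $\dot n^2-(\nabla n)^2/a^2=r^2$. Write $n=r(t+\psi)$ and
expand in gradients. Including the leading smoothing term and the
nucleation noise gives the KPZ equation \cite{kpz},
\begin{equation}
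\label{eq:kpz}
\dot\psi=\frac{(\nabla\psi)^2}{2a^2}+\frac{D}{a^2}\nabla^2\psi+\xi .
\end{equation}
Lorentz invariance fixes the nonlinear term, as it does in dissipative
inflation \cite{lpsz}. We take $\xi$ to be Gaussian and white in time,
with a smooth, short-ranged covariance that depends on physical
separation. A region that is ahead finishes inflating sooner, so the
curvature perturbation is \cite{ft,wf}
\begin{equation}
\label{eq:zeta}
\zeta=-H(\psi-\E\psi),
\end{equation}
where $\E$ is the average over nucleation histories.

We make one hypothesis, the standard one for growth models of this type.
For $\Gamma/H^4\gg1$, the large-scale statistics are those of the
strong-coupling fixed point of Eq.~(\ref{eq:kpz}), with its usual scaling
laws, whatever the microscopic rules. For polynuclear growth in flat $1+1$
dimensions the KPZ fluctuation law is a theorem \cite{png}. In $3+1$
dimensions it rests on numerical evidence, and we test it below.

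{\it Expansion as a Harmonic Trap.}
The substitution $Z=e^{\psi/2D}$ makes Eq.~(\ref{eq:kpz}) linear:
\begin{equation}
\dot Z=\frac{D}{a^2}\nabla^2Z+\frac{\xi}{2D}Z .
\end{equation}
Starting from $\psi=0$, the solution $Z(0,t)$ is the average of
$\exp(\int\xi\,d\tau/2D)$ over diffusing paths that run backward from the
point of observation. In physical coordinates $X=ax$ and backward time
$\tau$, these paths obey $dX=-HX\,d\tau+\sqrt{2D}\,dW$, with $W$ a
Brownian motion and $X(0)=0$. Their weight relative to free diffusion is
\begin{equation}
\exp\left[\frac{3Ht}{2}-\frac{HX(t)^2}{4D}
-\frac{H^2}{4D}\int_0^tX^2d\tau\right].
\end{equation}
The middle term is an end effect that does not grow with $t$. Dropping it,
we have $\psi(0,t)=3DHt+F$, where
\begin{equation}
\label{eq:F}
e^{F/2D}=\int\!{\cal D}X\,
\exp\int_0^t\!\frac{d\tau}{2D}
\left[-\frac{\dot X^2}{2}-\frac{\kappa X^2}{2}+\xi(\tau,X)\right]
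\end{equation}
and $\kappa=H^2$. This is a directed polymer in a harmonic trap. (Related
changes of variable appear in Ref.~\cite{blr}.) The trap is the
gravitational redshift of the static patch, and it is the only place where
$H$ enters $F$.

We write $\langle\cdot\rangle$ for the path average in Eq.~(\ref{eq:F}) at
fixed noise, and $\langle A;A'\rangle$ for the corresponding covariance.
The trap limits the memory of the path, so the $m$th cumulant of $F$ grows
as $K_m(\kappa)\,t$. Each $e$-fold adds one logarithmic interval of frozen
modes to $\zeta$. The power spectrum, the skewness per $e$-fold of
$-\zeta$, and the deficit in the mean rate are therefore
\begin{equation}
\label{eq:defs}
\Delta^2=HK_2,\quad S=\frac{H^2K_3}{\Delta^3},\quad
\delta=K_1(0)-K_1(\kappa).
\end{equation}

{\it Power Spectrum.}
At the KPZ fixed point a path of duration $t$ wanders a distance $t^{1/z}$
and $F$ fluctuates by $t^\beta$, with $\beta=2/z-1$ \cite{kpz}. The trap
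contributes $\kappa t^{1+2/z}$, which is comparable to $t^\beta$ when
$\kappa t^2\sim1$. So $1/H$ is the only time scale, and each $e$-fold
contributes a fluctuation of order $H^{-\beta}$. As $H\to0$ at fixed
$\Gamma$,
\begin{equation}
\label{eq:scaling}
\delta\propto H^{1-\beta},\qquad K_m\propto H^{1-m\beta}\quad(m\geq2).
\end{equation}
The term $3DH$ is negligible next to $\delta$. The number of transitions
per $e$-fold is then $\nu=(r/H)(1-\delta)$, its variance per $e$-fold is
$\nu^2\Delta^2\propto\nu^{2\beta}$, and
\begin{equation}
\label{eq:power}
\Delta^2\propto(\Gamma/H^4)^{-(1-\beta)/2}.
\end{equation}

Feldstein and Tweedie fitted the exponent of the variance in three
different dimensions. We can compare their fits with the KPZ values
\cite{kpz,expo}, with no adjustable parameter:
\begin{center}
\begin{tabular}{ccc}
dimension & KPZ value of $2\beta$ & fit in Ref.~\cite{ft}\\ \hline
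$1+1$ & $2/3$ & $0.69\pm0.02$\\
$2+1$ & $0.483$ & $0.48\pm0.02$\\
$3+1$ & $0.372$ & $0.34\pm0.02$
\end{tabular}
\end{center}
The agreement supports our hypothesis. In $3+1$ dimensions
Eq.~(\ref{eq:power}) gives the exponent $0.407$, which explains the fitted
$5/12=0.417$ of Eq.~(\ref{eq:fit}). The weak-coupling phase of
Eq.~(\ref{eq:kpz}) would instead give a variance falling as $\nu^{-1/2}$,
which the simulations exclude.

{\it The Third Cumulant.}
At strong coupling the bispectrum cannot be computed perturbatively. We
show instead that, for any $D>0$ and any noise covariance,
\begin{equation}
\label{eq:ineq}
K_3\,\frac{d^2K_1}{d\kappa^2}\ \geq\
\frac34\left(\frac{dK_2}{d\kappa}\right)^2 .
\end{equation}
It is known that a convex function of Gaussian variables has a nonnegative
third cumulant \cite{convex}, and the shift of the noise used below is a
standard tool \cite{bd}. What we add is a strictly positive bound, which
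comes from convexity in the noise and the trap together.

Expand $\xi\,d\tau=\sum_ie_i(X)\,dB_i(\tau)$, where the $B_i$ are
independent Brownian motions. By the Clark--Ocone formula,
\begin{equation}
M\equiv F-\E F=\int_0^tu\cdot dB ,
\end{equation}
where $u_i(\tau)$ is the expectation of $\langle e_i(X(\tau))\rangle$
given the noise up to $\tau$. Thus $u$ is bounded and non-anticipating.
For a functional $G$ of the noise, let $G_\epsilon$ be its value after the
shift $dB\to dB+\epsilon u\,d\tau$, and let $\partial_u$ denote
differentiation in $\epsilon$ at zero. Girsanov's theorem states that
\begin{equation}
\label{eq:girs}
\E\,G=\E\left[G_\epsilon\,
e^{-\epsilon M-\frac12\epsilon^2\int|u|^2d\tau}\right].
\end{equation}

At first order in $\epsilon$ this reads $\E[MG]=\E\,\partial_uG$. Taking
$G=\partial_\kappa F$ gives
\begin{equation}
\label{eq:two}
\partial_\kappa\E M^2=2\,\E[M\partial_\kappa F]
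=2\,\E\,\partial_u\partial_\kappa F .
\end{equation}
Next take $G=e^{\epsilon M}$. The terms linear in $\epsilon$ cancel in the
exponent on the right of Eq.~(\ref{eq:girs}), leaving
\begin{equation}
\begin{split}
\E\,e^{\epsilon M}=\E\exp\Big[&\epsilon^2\Big(\partial_uF
-\tfrac12\!\int|u|^2d\tau\Big)\\
&+\tfrac12\epsilon^3\,\partial_u^2F+O(\epsilon^4)\Big].
\end{split}
\end{equation}
Comparing the coefficients of $\epsilon^3$ yields the exact identity
\begin{equation}
\label{eq:three}
\E M^3=3\,\E\,\partial_u^2F .
\end{equation}

The exponent in Eq.~(\ref{eq:F}) is linear in both the noise and $\kappa$.
Define $A=\int\sum_iu_ie_i(X)\,d\tau$ and $A'=-\frac12\int X^2d\tau$. Then
\begin{equation}
\begin{gathered}
2D\,\partial_u^2F=\langle A;A\rangle,\qquad
2D\,\partial_\kappa^2F=\langle A';A'\rangle,\\
2D\,\partial_u\partial_\kappa F=\langle A;A'\rangle .
\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality for $\E\langle\,\cdot\,;\cdot\,\rangle$ gives
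\begin{equation}
(\E\,\partial_u\partial_\kappa F)^2\leq
\E\,\partial_u^2F\ \,\E\,\partial_\kappa^2F .
\end{equation}
Inserting Eqs.~(\ref{eq:two}) and (\ref{eq:three}), we find at every $t$
that $\E M^3\,\partial_\kappa^2\E F\geq\frac34(\partial_\kappa\E M^2)^2$.
Dividing by $t^2$ gives Eq.~(\ref{eq:ineq}) for the rates.

We can check this at weak, pointlike noise. There the path sits in the
oscillator ground state, so $K_1=-3DH$ and $K_2\propto H^{3/2}$.
Equation~(\ref{eq:ineq}) becomes $K_3\geq\frac9{16}K_2^2/(DH)$. For the
actual value, note that $\sum_iu_ie_i$ is proportional to the ground state
density and has mean $K_2$. Its squared matrix element to the $j$th
$s$-wave level, which has gap $2jH$, is $K_2^2(3/2)_j/(4^jj!)$, with
$(3/2)_j$ the rising factorial. Second-order perturbation theory in
Eq.~(\ref{eq:three}) gives
\begin{equation}
\label{eq:weak}
K_3=\frac{3K_2^2}{DH}\sum_{j\geq1}\frac{(3/2)_j}{2j\,4^jj!}
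=0.672\,\frac{K_2^2}{DH}.
\end{equation}
(The same sum occurs for trapped bosons \cite{jtpw}.) Our bound is exactly
the $j=1$ term, and accounts for $84\%$ of the total.

At strong coupling, Eq.~(\ref{eq:scaling}) gives
\begin{equation}
\frac{d^2K_1}{d\kappa^2}=\frac{(1-\beta^2)\,\delta}{4\kappa^2},\qquad
\frac{dK_2}{d\kappa}=\frac{(1-2\beta)K_2}{2\kappa}.
\end{equation}
With Eqs.~(\ref{eq:defs}) and (\ref{eq:ineq}) we obtain the first
inequality of Eq.~(\ref{eq:main}),
\begin{equation}
\label{eq:S}
S\geq c\,\frac{\Delta}{\delta},\qquad
c=\frac{3(1-2\beta)^2}{4(1-\beta^2)}\simeq0.306 .
\end{equation}

{\it The Mean Transition Rate.}
By Eq.~(\ref{eq:scaling}), the ratio $\delta/\Delta$ tends to a pure
number. We bound it using the tilt symmetry of random polymers
\cite{svbo}. (For other bounds on a mean deficit in terms of fluctuations,
see Ref.~\cite{alex}.)

Add a deterministic force term $g(\tau)\cdot X$ to the bracket in
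Eq.~(\ref{eq:F}), and call the result $F[g]$. Let ${\cal G}$ be the Green
function of $-\partial_\tau^2+H^2$ that vanishes at $\tau=0$ and has zero
derivative at $\tau=t$. Its diagonal satisfies
\begin{equation}
\label{eq:green}
\int_0^t{\cal G}(\tau,\tau)\,d\tau=\frac{t\tanh Ht}{2H}\leq\frac{t}{2H}.
\end{equation}
The shift $X\to X+{\cal G}g$ removes the force and adds the constant
$\frac12\int g\cdot{\cal G}g\,d\tau$ to $F$. It also translates the noise
by a different amount at each time. This leaves the law of the noise
unchanged, since it is homogeneous in space and independent in time. Hence
\begin{equation}
\E\,e^{sF[g]}=e^{\frac s2\int g\cdot{\cal G}g\,d\tau}\;\E\,e^{sF}.
\end{equation}
Let $\E_s$ be the noise average reweighted by $e^{sF}$. Expanding to second
order in $g$, setting the two times equal and summing over the three
components gives
\begin{equation}
\E_s\left[\frac{\langle X;X\rangle}{2D}+s\,\langle X\rangle^2\right]
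=3\,{\cal G}(\tau,\tau).
\end{equation}
For $0<s\leq1/(2D)$ the left side is at least $s\,\E_s\langle X^2\rangle$.
Using Eq.~(\ref{eq:green}),
\begin{equation}
\partial_\kappa\ln\E\,e^{sF}
=-\frac s2\int_0^t\E_s\langle X^2\rangle\,d\tau
\geq-\frac{3t}{4\sqrt\kappa}.
\end{equation}
Integrate this from $0$ to $\kappa$, and apply Jensen's inequality
$\ln\E\,e^{sF}\geq s\,\E F$ at $\kappa=0$. At large $t$ the result is
\begin{equation}
\label{eq:ward}
s\,\delta\leq\frac{3H}{2}+\lim_{t\to\infty}\frac1t\ln\E\,e^{sM}.
\end{equation}

Choose $s=\sqrt3H/\Delta$. This scales as $H^\beta$, so it lies below
$1/(2D)$ for small $H$. Define $R$ by writing the last term of
Eq.~(\ref{eq:ward}) as $H(\frac32+R)$. The $\frac32$ is the contribution
of the variance, so $R=0$ for a Gaussian field. In terms of cumulants,
\begin{equation}
R=\frac{\sqrt3}{2}\,S+\frac38\,S_4+\cdots,
\end{equation}
where $S_4$ is the excess kurtosis per $e$-fold. Equation~(\ref{eq:ward})
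now reads $\delta/\Delta\leq(3+R)/\sqrt3$, the second inequality of
Eq.~(\ref{eq:main}). Combining it with Eq.~(\ref{eq:S}),
\begin{equation}
\label{eq:SR}
S\,(3+R)\ \geq\ \sqrt3\,c\simeq0.53 .
\end{equation}
The only numerical input here is $\beta$. If $R$ is dominated by its first
term, Eq.~(\ref{eq:SR}) gives $S\gtrsim0.17$. To reach $S=0.02$ would
require $R>20$, so the field would be far from Gaussian in another way.

The simulations give an independent estimate of $\delta/\Delta$ that does
not involve $R$. Over the range $10^2\leq\Gamma/H^4\leq10^4$,
Ref.~\cite{wf} found
\begin{equation}
\nu\simeq1.4\,(\Gamma/H^4)^{1/4}-0.7,\qquad
\nu^2\Delta^2\simeq0.11\,\nu^{1/3}.
\end{equation}
By Eq.~(\ref{eq:scaling}), the tangent to $\nu$ as a function of $r/H$ has
intercept $-(1-\beta)r\delta/H$. The fitted offset therefore gives
$r\delta/H\simeq0.86$. In the middle of the range $\nu\simeq7.2$, and the
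standard deviation per $e$-fold is $0.46$ transitions. Thus
$\delta/\Delta\approx1.9$, and Eq.~(\ref{eq:S}) gives
\begin{equation}
\label{eq:Snum}
S\gtrsim0.16 .
\end{equation}
The two estimates agree to the precision of the fit.

We can also check the gradient expansion. Since
$dK_1/d\kappa=-\frac12\E\langle X^2\rangle$, we have
$H^2\E\langle X^2\rangle=(1-\beta)\delta\approx7\times10^{-5}$ at the
observed amplitude. The relevant paths are slow and stay deep inside the
horizon, as Eq.~(\ref{eq:kpz}) requires.

{\it The Planck Constraint.}
Write the bispectrum as
\begin{equation}
B_\zeta=\frac{18}{5}\,\frac{(2\pi^2\Delta^2)^2}{(k_1k_2k_3)^2}\,
f(k_1,k_2,k_3),
\end{equation}
so that $f=f_{\rm NL}$ on equilateral triangles. The third cumulant of
$\zeta$ is $(8\pi^4)^{-1}\int k_1k_2k_3B_\zeta\,dk_1dk_2dk_3$ over all
triangles. Its contribution from one logarithmic interval of the longest
side is $-S\Delta^3$. Hence
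\begin{equation}
\label{eq:sumrule}
\int_0^1\frac{dx}{x}\int_{1-x}^1\frac{dy}{y}\,f(1,x,y)
=-\frac{5}{27}\,\frac{S}{\Delta}.
\end{equation}
The measure on the left has total weight $\pi^2/6$. With
$\Delta=4.6\times10^{-5}$ and Eq.~(\ref{eq:Snum}), the average of $f$ over
triangles is below about $-390$, whatever the shape.

The chain is the only clock, so we expect no enhancement of squeezed
triangles. We therefore express the result in the equilateral template,
\begin{equation}
f=f_{\rm NL}\,\frac{(x+y-1)\,[1-(x-y)^2]}{xy}.
\end{equation}
The integral over $y$ in Eq.~(\ref{eq:sumrule}) leaves $f_{\rm NL}$ times
\begin{equation}
\int_0^1\!dx\left[x+\frac32-\frac1x-\frac{(1-x)^2}{x^2}\ln(1-x)\right]
=4-\frac{\pi^2}{3}.
\end{equation}
Consequently
\begin{equation}
\label{eq:fnl}
f_{\rm NL}=-0.26\,\frac S\Delta\ \lesssim\ -900 .
\end{equation}
Planck measures $f_{\rm NL}^{\rm equil}=-26\pm47$, and finds no significant
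signal in its other templates or in its model-independent reconstruction
\cite{planck}. Its $95\%$ limit, $f_{\rm NL}>-120$, corresponds to
$S<0.021$.

{\it On the Value of N.}
One might expect the large number of bubbles to enforce Gaussianity through
the central limit theorem. It does not, because $n$ is a maximum over paths
and not a sum over bubbles. Raising the number of transitions per $e$-fold
lowers $\Delta$, but the bound on $S$ stays fixed. A short chain, such as
that of Ref.~\cite{fls}, gives too much power \cite{ft}. A chain with
$N\gtrsim10^6$ can give the right power, but then it gives
Eq.~(\ref{eq:fnl}).

A still longer chain can supply a fraction $p$ of the observed power, with
the rest coming from an independent Gaussian source. Then
$f_{\rm NL}\lesssim-900\,p^{3/2}$, which requires $p\lesssim1/4$.

{\it Circumventing the Planck Constraint.}
The parameters of Eq.~(\ref{eq:pot}) enter the argument only through
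$\Gamma/H^4$. Making the axion heavier or lowering its decay constant can
cure the slow tunneling of Ref.~\cite{afl}, but leaves Eq.~(\ref{eq:fnl})
unchanged. The same is true of models \cite{flw,bbfs} that let $\Gamma$ and
$H$ vary slowly. Slower walls change the coefficient of the nonlinear term
in Eq.~(\ref{eq:kpz}), and a rescaling of lengths restores it.

To escape, one must leave the strong-coupling phase. At weak coupling,
Eqs.~(\ref{eq:weak}) and (\ref{eq:fnl}) give
$f_{\rm NL}\simeq-0.18/(DH)$, in line with the scaling found for
dissipative inflation \cite{lpsz}. Planck then requires a smoothing length
$D\gtrsim1.5\times10^{-3}H^{-1}$. Thermalizing walls travel only about
$\Gamma^{-1/4}\simeq3\times10^{-5}H^{-1}$.

Walls that pass through each other and trigger the next transition are not
subject to our bound. In that case $n$ is a sum over bubbles and
$f_{\rm NL}$ is of order one, but about $10^{10}$ minima are needed
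\cite{cmw}. We have also not treated models in which fluctuations of the
radiation feed back on $\Gamma$.

{\it Conclusion.}
We have identified chain inflation with thermalizing walls as KPZ growth in
de Sitter space. This accounts for the power laws seen in simulations, and
it shows that the perturbations stay non-Gaussian as the number of minima
grows.

The inequalities (\ref{eq:ineq}) and (\ref{eq:ward}) are exact for the KPZ
equation. Their application to the bubble network assumes KPZ universality,
which we have not proved. The number in Eq.~(\ref{eq:fnl}) also uses the
equilateral template, and either a published fit or the smallness of $R$.
We have not computed the shape of the bispectrum or the corrections to
scaling at finite $\Gamma/H^4$. Those corrections would have to remove
nearly $90\%$ of the bound at $\nu\simeq4\times10^4$, although the
simulated exponents are already close to their limits at $\nu\sim10$.
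Existing codes could test the result directly by recording the third
cumulant of the vacuum number.

Subject to these qualifications, an axion tunneling down a tilted cosine
through bubbles that collide and thermalize cannot be the main source of
the observed perturbations.

\begin{thebibliography}{99}
\bibitem{guth} A. H. Guth, Phys. Rev. D {\bf 23}, 347 (1981).
\bibitem{gw} A. H. Guth and E. J. Weinberg, Nucl. Phys. B {\bf 212}, 321
(1983).
\bibitem{fs} K. Freese and D. Spolyar, JCAP {\bf 07} (2005) 007.
\bibitem{fls} K. Freese, J. T. Liu and D. Spolyar, Phys. Rev. D {\bf 72},
123521 (2005), hep-ph/0502177.
\bibitem{afl} A. Ashoorioon, K. Freese and J. T. Liu, arXiv:0810.0228.
\bibitem{ft} B. Feldstein and B. Tweedie, JCAP {\bf 04} (2007) 020,
hep-ph/0611286.
\bibitem{wf} M. W. Winkler and K. Freese, arXiv:2011.12980.
\bibitem{flw} K. Freese, A. Litsa and M. W. Winkler, arXiv:2109.11556 and
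arXiv:2311.03434.
\bibitem{bbfs} M. Barroso Varela, O. Bertolami, K. Freese and
E. I. Sfakianakis, arXiv:2607.27193.
\bibitem{cmw} J. M. Cline, G. D. Moore and Y. Wang, arXiv:1106.2188.
\bibitem{koz} H. Kim, A. K. Ozmen and H. Zoe, arXiv:2610.07880.
\bibitem{png} M. Pr\"ahofer and H. Spohn, Phys. Rev. Lett. {\bf 84}, 4882
(2000); J. Baik, P. Deift and K. Johansson, J. Amer. Math. Soc. {\bf 12},
1119 (1999).
\bibitem{bg} G. Brightwell and R. Gregory, Phys. Rev. Lett. {\bf 66}, 260
(1991); B. Bollob\'as and G. Brightwell, Trans. Amer. Math. Soc.
{\bf 324}, 59 (1991).
\bibitem{kpz} M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett.
{\bf 56}, 889 (1986).
\bibitem{lpsz} D. L\'opez Nacir, R. A. Porto, L. Senatore and
M. Zaldarriaga, arXiv:1109.4192.
\bibitem{blr} G. Barraquand, P. Le Doussal and A. Rosso, arXiv:1909.11557.
\bibitem{expo} In $2+1$ dimensions, $\beta=0.2415(15)$: J. Kelling and
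G. \'Odor, Phys. Rev. E {\bf 84}, 061150 (2011). In $3+1$ dimensions the
roughness exponent is $\alpha=0.3135(15)$, and $\beta=\alpha/(2-\alpha)$:
E. Marinari, A. Pagnani and G. Parisi, J. Phys. A {\bf 33}, 8181 (2000).
\bibitem{convex} D. Panchenko, math/0412463; W.-K. Chen, arXiv:2311.08351.
\bibitem{bd} M. Bou\'e and P. Dupuis, Ann. Probab. {\bf 26}, 1641 (1998).
\bibitem{jtpw} P. R. Johnson, E. Tiesinga, J. V. Porto and C. J. Williams,
New J. Phys. {\bf 11}, 093022 (2009).
\bibitem{svbo} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, J. Stat.
Phys. {\bf 51}, 1 (1988).
\bibitem{alex} K. S. Alexander, Ann. Probab. {\bf 25}, 30 (1997).
\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A9
(2020).
\end{thebibliography}

\end{document}
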